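\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Optimal reset coupling and the exact limit of anticipatory synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far a response system can run ahead of its driver when the coupling sees only the delayed synchronization error, sampled once per reset time. The analysis is nonlinear and global, and covers all vector fields whose Jacobian stays within a distance $\rho$ of a constant $\lambda I$. There is an exact threshold. Below it, a linear coupling with two constants synchronizes every such system. Above it, and in sufficiently high dimension, no coupling does so, even if it is nonlinear or adaptive. For systems with Lipschitz constant $\rho$ the maximum anticipation time exceeds that of the scheme of Ambika and Amritkar at every reset time. For frequent resets it tends to $\pi/(2\rho)$, against at most $0.562/\rho$ for standard delayed feedback and $1/\rho$ for integral predictors.
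\end{abstract}

\maketitle

\section{INTRODUCTION}

A chaotic system can synchronize with the future of its driver when its own delayed state is fed back into the coupling \cite{voss}. The anticipation time is limited by the stability of the synchronized state, and much effort has gone into extending it. The methods include chains of response systems \cite{voss2}, coupling matrices adapted to the flow \cite{pyr,cis}, act-and-wait coupling \cite{pyr2} and distributed delays \cite{ort}. These are mostly assessed through linear models and simulations.

Rigorous nonlinear results come from control theory. Any horizon can be reached if the flow map can be computed at will \cite{kk1}, or if enough copies of a Lipschitz system are cascaded \cite{ger,ahm,yu}. The stability conditions for the cascades are only sufficient, so they do not say how much one copy can achieve. Tolerance of a time-varying linear part under delay has been improved by redesigning the predictor \cite{kk2}. Limits valid for every feedback law are known for other classes of uncertain systems, without measurement delay \cite{guo,liu}.

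Ambika and Amritkar \cite{aa} showed that anticipation needs only intermittent contact with the driver, at multiples of a reset time $\tau$. They replaced the Jacobian by an effective exponent $\lambda$ and obtained the maximum anticipation time
\begin{equation}
\lambda\tau_{2max}^{AA}=k\lambda\tau-\ln(k+1)-\ln(1-e^{-\lambda\tau}),
\label{aa}
\end{equation}
where $k$ counts the whole reset intervals in $\tau_{2max}^{AA}$. This quantity is always less than one. The replacement is uncontrolled, and only one coupling was considered.

In this paper we drop the approximation and optimize over all couplings that use the same error samples. We obtain the exact threshold for every reset time, a coupling that attains it, and a proof that it cannot be passed. Several ingredients are borrowed. Kicks are standard in impulsive synchronization \cite{yang}, and accounting for inputs still in transit goes back to linear predictors \cite{art}. The completion of squares and the constant $\pi/2$ belong to $H^\infty$ theory and its dead-time version \cite{bas,ftz}. Periodic weights appear in Ref.~\cite{hag}, and the necessity of weighted gain conditions for a fixed linear loop in Ref.~\cite{sha}. To our knowledge the threshold, the optimal coupling and the converse for arbitrary couplings are new.

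\section{SYNCHRONIZATION WITH RESET AND MEMORY}

\subsection{Model system}

The driver $x$ and the response $y$ lie in $\mathbb R^n$ and obey
\begin{equation}
\dot x=f(t,x),\qquad \dot y=f(t+\tau_2,y)+u(t).
\label{model}
\end{equation}
The field $f$ may be autonomous. It is $C^1$ in $x$ and piecewise continuous in $t$. We say that it belongs to the class $\mathcal F(\lambda,\rho)$ if its Jacobian satisfies
\begin{equation}
\|f'(t,x)-\lambda I\|\le\rho
\label{class}
\end{equation}
everywhere, in the Euclidean operator norm. The effective model of Ref.~\cite{aa} is the case $\rho=0$. Taking $\lambda=0$ gives the systems with Lipschitz constant $\rho$.

At time $m\tau$, $m=0,1,\ldots$, the coupling receives the sample
\begin{equation}
\Delta_m=y(m\tau-\tau_2)-x(m\tau).
\end{equation}
A \emph{reset coupling} is any rule that determines $u$ on $[m\tau,(m+1)\tau)$ from $\Delta_0,\ldots,\Delta_m$, with $u=0$ for $t<0$. The rule may be nonlinear and may have unlimited memory. On each interval $u$ is an integrable force plus finitely many impulses, and solutions are right continuous. The scheme of Ref.~\cite{aa}, with all components coupled, is $u=-\epsilon\Delta_m$.

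Write $\tau_2=k\tau+\tau'$ with $0<\tau'\le\tau$. The coupling we propose is
\begin{equation}
u(t)=\sum_{m\ge0}u_m\,\delta(t-m\tau),\qquad
\sum_{j=0}^{k}U_j(\kappa)\,u_{m-j}=-\epsilon\Delta_m ,
\label{coupling}
\end{equation}
with $u_m=0$ for $m<0$. Here $U_j(\cos\phi)=\sin[(j+1)\phi]/\sin\phi$ are the Chebyshev polynomials of the second kind, so $U_0=1$ and $U_{-1}=0$. Each kick is proportional to the latest error, corrected for the $k$ earlier kicks that are not yet visible in that error. The only constants are $\epsilon$ and $\kappa$.

\subsection{Synchronization Manifold}

The error is $\Delta(t)=y(t-\tau_2)-x(t)$, so that $\Delta_m=\Delta(m\tau)$. On the manifold $\Delta=0$ the kicks vanish and $y(t)=x(t+\tau_2)$. An additional delay $\tau_1$ in the drive variable only relabels the time of the driver and changes the anticipation to $\tau_2-\tau_1$. We therefore omit it.

\section{NONLINEAR STABILITY ANALYSIS}

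Equations (\ref{model}) give, with no approximation,
\begin{equation}
\dot\Delta=J(t)\Delta+v(t),\qquad \|J(t)-\lambda I\|\le\rho .
\label{error}
\end{equation}
Here $v(t)=u(t-\tau_2)$, and $J$ is the mean of $f'$ over the segment from $x$ to $x+\Delta$. Put $T=\tau+\tau_2$. The force $v$ vanishes on $[0,\tau_2)$, and on $[0,m\tau+T)$ it is fixed by $\Delta_0,\ldots,\Delta_m$.

A \emph{profile} is a Lipschitz function $g(t)$, $t\ge0$, that vanishes for $t\ge T$ and whose folded curve
\begin{equation}
G(s)=\big(g(s),g(s+\tau),\ldots,g(s+(k+1)\tau)\big),\qquad 0\le s\le\tau,
\end{equation}
avoids the origin. Define
\begin{equation}
\rho_c(\lambda,\tau,\tau_2)=\inf_g\ \operatorname*{ess\,sup}_{0<s<\tau}\frac{|\dot G+\lambda G|}{|G|}.
\label{rhoc}
\end{equation}

\medskip
\noindent\textbf{Theorem.}
\begin{enumerate}
\item[(i)] There are $\epsilon$ and $\kappa$, depending only on $\lambda,\tau,\tau_2$, such that for every $\rho<\rho_c$ the coupling (\ref{coupling}) gives $|\Delta(t)|\le Ce^{-\gamma t}|\Delta(0)|$. This holds for all $f\in\mathcal F(\lambda,\rho)$, all $n$ and all initial conditions, with $C,\gamma>0$ depending only on $\lambda,\rho,\tau,\tau_2$.
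\item[(ii)] If $\rho\ge\rho_c$ and $n\ge k+2$, then for every reset coupling there are $f\in\mathcal F(\lambda,\rho)$ and an initial error, as small as we please, for which $\Delta(t)$ does not tend to zero.
\item[(iii)] If $\rho>\max(\rho_c,|\lambda|)$, then in some finite dimension $\mathcal F(\lambda,\rho)$ contains a smooth autonomous flow with a compact chaotic invariant set that defeats all non-mixing reset couplings. For none of them is the synchronized state asymptotically stable over that set.
\end{enumerate}

A coupling is \emph{non-mixing} if it exerts no force on a coordinate as long as all error samples of that coordinate have been zero. This includes all scalar and diagonal gains, fixed or adaptive.

A profile for one value of $\tau_2$ is also a profile for any larger value, so $\rho_c$ is nonincreasing in $\tau_2$. The maximum anticipation time for the class is therefore
\begin{equation}
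\tau_{2max}=\sup\{\tau_2:\ \rho<\rho_c(\lambda,\tau,\tau_2)\}.
\end{equation}

Appendix \ref{AppA} reduces Eq.~(\ref{rhoc}) to a finite problem. Let
\[
D(a,b)=\big[\ln^2(|b|/|a|)+\angle(a,b)^2\big]^{1/2},\qquad Sa=(a_1,\ldots,a_{k+1},0).
\]
Then
\begin{equation}
\rho_c=\min_{a,b}\ \max\left\{\frac{D(a,e^{\lambda\tau'}b)}{\tau'},\ \frac{D(b,e^{\lambda(\tau-\tau')}Sa)}{\tau-\tau'}\right\}>0 .
\label{finite}
\end{equation}
The minimum is over nonnegative vectors $a=(a_0,\ldots,a_{k+1})$ and $b=(b_0,\ldots,b_k,0)$ with $b,Sa\ne0$. If $\tau'=\tau$, then $b=Sa$ and the second entry is omitted.

The same appendix shows that every minimizer gives an optimal profile with $G(0)=a$ and $G(\tau')=b$, and that on $[0,T]$ this profile solves
\begin{equation}
\dot g=-\lambda g-r\omega h,\qquad \dot h=\lambda h+\frac{r}{\omega}\,g,\qquad h(0)=0,\quad g(T)=0,\quad g>0\ \text{on }[0,T).
\label{ham}
\end{equation}
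Here $r=\rho_c$, and the weight $\omega(t)$ is $\tau$-periodic, piecewise continuous and bounded between positive constants.

The linear system (\ref{ham}) has zero trace, so its monodromy matrix has determinant one. Call the trace of that matrix $2\kappa$. The Cayley--Hamilton identity gives
\begin{equation}
g(t+\tau)+g(t-\tau)=2\kappa\,g(t).
\label{rec}
\end{equation}
We normalize $g(\tau_2)=1$. Since $g(\tau_2+\tau)=0$, it follows that $g(\tau_2-j\tau)=U_j(\kappa)$. With $\epsilon=g(0)$, the coupling (\ref{coupling}) reads
\begin{equation}
g(0)\Delta_m+\sum_{j=0}^k g(\tau_2-j\tau)\,u_{m-j}=0 .
\label{law}
\end{equation}

\subsection{Stability of the synchronized state}
\label{suff}

We show that for any solution of Eq.~(\ref{ham}), with any weight of the stated kind, the law (\ref{law}) synchronizes the class whenever $\rho<r$. Part (i) is the case $r=\rho_c$.

The ratio $P=h/g$ is positive on $(0,T)$, starts from $P(0)=0$ and obeys
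\begin{equation}
\dot P=2\lambda P+r/\omega+r\omega P^2 .
\label{ric}
\end{equation}
Consider the window $[m\tau,m\tau+T)$ and measure $t$ from its left end. Inside it, $\Delta$ jumps by $u_{m-j}$ at $t=\tau_2-j\tau$, for $j=0,\ldots,k$. Define
\begin{equation}
z_m(t)=\frac{1}{g(t)}\Big[g(0)\Delta_m+\sum_{0\le j\le k,\ \tau_2-j\tau\le t}g(\tau_2-j\tau)\,u_{m-j}\Big],\qquad
V_m=r^2\int_0^{\tau_2}\omega|z_m|^2dt .
\end{equation}
The function $z_m$ starts at $\Delta_m$ and has the same jumps as $\Delta$. Between jumps it obeys $\dot z_m=(\lambda+r\omega P)z_m$. By Eq.~(\ref{law}) it vanishes for $t\ge\tau_2$.

A \emph{trial path} $X$ for this window starts at $\Delta_m$, has the same jumps as $\Delta$, and otherwise obeys $\dot X=\lambda X+w$ with any bounded $w$. Its cost is $\int\omega(|w|^2-r^2|X|^2)\,dt$. The difference $E=X-z_m$ is continuous and satisfies $\dot E=\lambda E+w-r\omega Pz_m$. Using Eq.~(\ref{ric}), we find
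\begin{equation}
\omega\big(|w|^2-r^2|X|^2\big)=\frac{d}{dt}\frac{r|E|^2}{P}+\omega\Big|w-\frac{rE}{\omega P}\Big|^2-r^2\omega|z_m|^2 .
\label{square}
\end{equation}
Near $t=0$ we have $E=O(t)$, while $P$ is at least a constant times $t$. Hence $|E|^2/P\to0$, and Eq.~(\ref{square}) has two consequences.

(a) Every trial path on $[0,T)$ has cost at least $-V_m$.

(b) Some trial path on $[0,\tau_2)$ has cost exactly $-V_m$. To construct it, solve $\dot q=-(\lambda+r\omega P)q-r\omega z_m$ backward from $q(\tau_2)=0$, and set $E=Pq$ and $w=rq/\omega$. These satisfy the equation for $E$. The square in Eq.~(\ref{square}) and both boundary terms then vanish.

Now follow the true error from $m\tau$ to $(m+1)\tau$, and continue along the path (b) of window $m+1$. The result is a trial path of length $T$ for window $m$. On its first part $|w|\le\rho|\Delta|$, and its second part costs $-V_{m+1}$ because $\omega$ is periodic. Statement (a) therefore gives
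\begin{equation}
V_{m+1}\le V_m-(r^2-\rho^2)\int_{m\tau}^{(m+1)\tau}\omega|\Delta|^2dt .
\label{lyap}
\end{equation}

It remains to extract a rate. Summing Eq.~(\ref{lyap}) gives $\Sigma_m\equiv\int_{m\tau}^\infty|\Delta|^2dt\le C_1V_m$. The kicks cut a window into intervals of length at least $\tau'$, on which $|\dot\Delta|\le(|\lambda|+\rho)|\Delta|$. The supremum of $|\Delta|^2$ over the window is thus bounded by a constant times its integral over the window. This bounds $\Delta_m$ and all the kicks in $z_m$, so $V_m\le C_2(\Sigma_m-\Sigma_{m+k+2})$. Consequently
\[
\Sigma_{m+k+2}\le\Big(1-\frac{1}{C_1C_2}\Big)\Sigma_m .
\]
Finally $V_0\le C_3|\Delta_0|^2$, and the bound on the supremum gives the estimate in (i).

\subsection{Limit for an arbitrary coupling}
\label{nec}

Let $\rho\ge\rho_c$, and take a profile with $|\dot G+\lambda G|\le\rho|G|$. We use it to build a Jacobian that depends on a sequence of signs. Each sign will be chosen after the coupling has fixed the force it applies in the corresponding window.

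Let $e_0,\ldots,e_{k+1}$ be orthonormal, and extend them periodically by $e_{j+k+2}=e_j$. For signs $\sigma_j=\pm1$, with $\sigma_j=1$ for $j<0$, put
\begin{equation}
p_m(t)=\sum_{j<m}\sigma_j\,g(t-j\tau)\,e_j ,\qquad t\ge(m-1)\tau .
\end{equation}
This function vanishes for $t\ge m\tau+\tau_2$. On the interval $[m\tau,(m+1)\tau)$ write $p=p_{m+1}$. Only $k+2$ consecutive terms contribute there, and they are orthogonal. With $s=t-m\tau$ we therefore have
\[
|p|=|G(s)|,\qquad |\dot p+\lambda p|=|\dot G(s)+\lambda G(s)|
\]
for every choice of signs. Set
\begin{equation}
J(t)=\lambda I-\frac{p\,(\dot p+\lambda p)^{T}}{|p|^2},\qquad f(t,x)=J(t)x .
\label{bad}
\end{equation}
Then $f\in\mathcal F(\lambda,\rho)$ and $J^Tp=-\dot p$. By Eq.~(\ref{error}), $\frac{d}{dt}\langle p,\Delta\rangle=\langle p,v\rangle$ on this interval. Define
\begin{equation}
Y_m=\langle p_m(m\tau),\Delta_m\rangle+\int_{(m\tau,\infty)}\langle p_m,v\rangle\,dt .
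\end{equation}
The last identity lets us move the base point of $Y_{m+1}$ from $(m+1)\tau$ back to $m\tau$. This gives
\begin{equation}
Y_{m+1}-Y_m=\sigma_m\Big\langle e_m,\ g(0)\Delta_m+\int_{(m\tau,\,m\tau+T)}g(t-m\tau)\,v(t)\,dt\Big\rangle .
\label{greedy}
\end{equation}
The inner product depends only on $\Delta_0,\ldots,\Delta_m$, and these depend only on the signs $\sigma_j$ with $j<m$. We can therefore choose the signs one after another so that $Y_{m+1}\ge Y_m$ for all $m$.

Take $\Delta_0=\delta\,p_0(0)$ with any $\delta>0$. Since $v=0$ on $[0,\tau_2)$, we have $Y_0=\delta|G(\tau)|^2>0$. Substituting $v=\dot\Delta-J\Delta$ in $Y_m$ and integrating by parts gives
\begin{equation}
0<Y_0\le Y_m=-\int_{m\tau}^{m\tau+\tau_2}\langle\dot p_m+J^Tp_m,\Delta\rangle\,dt\le C_4\sup_{[m\tau,\,m\tau+\tau_2]}|\Delta| ,
\end{equation}
with $C_4$ independent of $m$. The error does not tend to zero, which proves (ii). Appendix \ref{AppC} generates the signs from a chaotic flow and proves (iii).

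\subsection{$0<\tau_2\le\tau$}

Here $k=0$, and the coupling is simply $u_m=-\epsilon\Delta_m$. In Eq.~(\ref{finite}) take $b=(1,0)$ and $a=e^{\lambda\tau_2+\chi}(\cos\theta,\sin\theta)$ with $0<\theta\le\pi/2$. Then $\rho\ge\rho_c$ exactly when some pair $(\chi,\theta)$ satisfies
\[
\chi^2+\theta^2\le\rho^2\tau_2^2,\qquad |\lambda\tau+\chi+\ln\sin\theta|\le\rho(\tau-\tau_2).
\]
Under the first constraint, $\chi+\ln\sin\theta$ takes every value up to its maximum, which occurs on the boundary at $\chi=\theta\tan\theta$. Hence $\rho<\rho_c$ if and only if
\begin{equation}
e^{\lambda\tau+\rho(\tau-\tau_2)}\,e^{\theta\tan\theta}\sin\theta<1,\qquad\text{where }\ \theta=\rho\tau_2\cos\theta,\quad 0\le\theta<\pi/2 .
\label{k0}
\end{equation}
The optimal gain is $\epsilon=e^{\lambda\tau_2+\theta\tan\theta}\cos\theta$, with $\theta$ evaluated at $\rho=\rho_c$. Condition (\ref{k0}) holds for small $\tau_2$, so $\tau_{2max}>0$ for every reset time. For $\lambda=0$ and $\tau_2=\tau$, the threshold is at $\theta\approx0.653$, which gives $\rho_c\tau\approx0.821$.

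\subsection{$\tau_2>\tau$}

\subsubsection{General $k$}

By Eq.~(\ref{rec}), a minimizer of Eq.~(\ref{finite}) normalized by $b_k=1$ has the form
\begin{equation}
b_j=U_{k-j}(\kappa),\qquad a_j=A\,U_{k+1-j}(\kappa)+B\,U_{k-j}(\kappa).
\label{three}
\end{equation}
However large $k$ is, $\rho_c$ is thus the minimum of an elementary function of the three variables $\kappa,A,B$, taken where the entries are nonnegative. The minimizer supplies the constants $\kappa$ and $\epsilon=a_0$ of the optimal coupling.

\subsubsection{$\tau_2=(k+1)\tau$}

Now $b=Sa$, and only one variable remains:
\begin{equation}
\rho_c\tau=\min_\kappa D(a,e^{\lambda\tau}Sa),\qquad a_j=U_{k+1-j}(\kappa)\ge0,\qquad \epsilon=U_{k+1}(\kappa).
\end{equation}

\subsubsection{Short reset times}

For the constant weight $\omega=1$ and $r=\rho$, the solution of Eq.~(\ref{ric}) blows up at the time
\begin{equation}
T_0(\lambda,\rho)=\int_0^\infty\frac{dP}{\rho+2\lambda P+\rho P^2}=\frac{\arccos(\lambda/\rho)}{\sqrt{\rho^2-\lambda^2}} .
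\label{T0}
\end{equation}
The last form is continued analytically to $\lambda\ge\rho$, and $T_0=\infty$ for $\lambda\le-\rho$. The same integral occurs in the sampling bound of Ref.~\cite{nes}. Appendix \ref{AppB} shows that
\begin{equation}
T_0-\tau\ \le\ \tau_{2max}\ \le\ T_0 .
\label{bounds}
\end{equation}
It also shows that every $\tau_2<T_0-\tau$ is reached with the closed-form constants
\begin{equation}
\kappa=\cos\Omega\tau,\qquad \epsilon=\frac{\sin\Omega T}{\sin\Omega\tau},\qquad \Omega\cot\Omega T=\lambda .
\label{explicit}
\end{equation}
Here $0<\Omega T<\pi$ if $\lambda T<1$, and $\Omega$ is imaginary if $\lambda T>1$. The case $\lambda T=1$ is the limit $\Omega\to0$.

For $\lambda=0$ we have $\Omega=\pi/(2T)$ and $T_0=\pi/(2\rho)$. The lower bound is the $H^\infty$ value, and it is not exact. At $\tau_2=\tau$ it gives $\rho\tau<\pi/4\approx0.785$ instead of $0.821$, and for $\rho\tau\ge\pi/2$ it gives nothing.

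For $\lambda>0$ and $\rho\to0$, $T_0\simeq\lambda^{-1}\ln(2\lambda/\rho)$ diverges. Thus in the effective model of Ref.~\cite{aa} there is no limit at all. For the optimal coupling the limit comes from the variation of the Jacobian, which that model discards.

\section{COMPARISON AND EXAMPLES}

We compare couplings on the class $\mathcal F(0,\rho)$, beginning with that of Ref.~\cite{aa}. The class contains $f=\rho x$. For this system the characteristic polynomial found there is
\[
\Pi(\mu)=\mu^{k+2}-c\mu^{k+1}+\beta_1\mu+\beta_0,
\]
with $c=e^{\rho\tau}$, $\alpha=\epsilon/\rho$, $\beta_1=\alpha(ce^{-\rho\tau'}-1)$ and $\beta_0=\alpha c(1-e^{-\rho\tau'})$. Suppose all its roots $\mu_i$ lie inside the unit circle. Then $\Pi(1)=(c-1)(\alpha-1)>0$, so $\alpha>1$. Also $\Pi'(1)/\Pi(1)=\sum_i\mathrm{Re}\,(1-\mu_i)^{-1}>1$, which is the inequality $\beta_0<k+1-kc$. Together these give
\begin{equation}
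(k+1)(1-e^{-\rho\tau})\,e^{\rho\tau'}<1 .
\label{aanec}
\end{equation}
So Eq.~(\ref{aa}), with exponent $\rho$, is a rigorous upper bound for that scheme on the class.

The region (\ref{aanec}), including its boundary, lies strictly inside ours. For $k=0$ it is equivalent to $e^{\rho(\tau-\tau_2)}(e^{\rho\tau_2}-1)\le1$. This implies Eq.~(\ref{k0}), because $\zeta=\theta\tan\theta+i\theta$ has modulus $\rho\tau_2$ and $\mathrm{Im}\,e^\zeta<e^{|\zeta|}-1$. For $k\ge1$ it forces $\rho\tau\le\ln2$, so that $\rho\tau\le2\ln2\,(1-e^{-\rho\tau})$ by concavity. Then
\[
\rho T=(k+1)\rho\tau+\rho\tau'\le2\ln2\,e^{-\rho\tau'}+\rho\tau'\le2\ln2<\pi/2 ,
\]
where we used convexity in $\rho\tau'\in[0,\ln2]$. Equation (\ref{bounds}) now applies. Hence $\tau_{2max}>\tau_{2max}^{AA}$ at every reset time, although our value holds for all nonlinear systems in the class.

Next consider the standard continuous coupling $u=\epsilon[x(t)-y(t-\tau_2)]$ \cite{voss}, which is also the stage of the sequential predictors in Ref.~\cite{yu}. It fails for $f=0$ unless $0<\epsilon\tau_2<\pi/2$. In that range choose $\theta\in(0,\pi/2)$ with $\theta\sin\theta=\epsilon\tau_2$. On the complex plane take $f=Jx$ with $J\tau_2=i\theta+\epsilon\tau_2e^{-i\theta}$. The error then has the undamped solution $e^{i\theta t/\tau_2}$, while $|J|\tau_2=\theta\cos\theta<0.562$. For $n\ge2$ this coupling therefore cannot cover the class beyond $\rho\tau_2=0.562$.

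The integral predictor $y(t)=x(t)+\int_{t-\tau_2}^tf(y)\,ds$ underlies cascades such as that of Ref.~\cite{ahm}. It is a contraction for $\rho\tau_2<1$, and for $f=\rho x$ it admits a constant error at $\rho\tau_2=1$. This is the best constant per copy that we know of in the literature on nonlinear predictors. The coupling (\ref{coupling}) raises it to at least $\pi/2-\rho\tau$, using samples only.

The gain carries over to chains. Let each of $N$ responses be driven by its predecessor through Eq.~(\ref{coupling}). The error of a link obeys Eq.~(\ref{error}), with the kicks of the predecessor added as jumps at the times $m\tau$. For given $J(t)$ this equation is linear, and by Sec.~\ref{suff} the effect of each jump decays exponentially. By induction all the errors decay. The last response anticipates the driver by $N\tau_2$, for any $\tau_2<\tau_{2max}$.

As a chaotic example we take the cyclic flow of Thomas \cite{tho},
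\begin{equation}
\dot x_1=\sin x_2-d\,x_1,\qquad \dot x_2=\sin x_3-d\,x_2,\qquad \dot x_3=\sin x_1-d\,x_3 ,
\end{equation}
at $d=0.18$. It belongs to $\mathcal F(-d,1)$, so $T_0\approx1.781$. With $\tau=0.25$, the constants (\ref{explicit}) give exponential synchronization from all initial conditions for every $\tau_2\le1.53$. The origin of this flow has the eigenvalue $1-d=0.82$. Applying Eq.~(\ref{aanec}) with this exponent shows that the scheme of Ref.~\cite{aa}, with all components coupled, cannot have that property for any gain once $\tau_2\ge1.10$.

The R\"ossler and Lorenz fields are not globally Lipschitz. However, Sec.~\ref{suff} uses Eq.~(\ref{class}) only on the segments from $x$ to $x+\Delta$. If the bound holds near the attractor with $\rho<\rho_c$, a small error remains small and decays exponentially. This guarantee is set by the largest Jacobian on the attractor. It can be much shorter than the anticipation times seen in simulations of these particular flows \cite{aa,pyr}.

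\section{CONCLUSION}

We have found the exact limit of anticipatory synchronization with reset for the class (\ref{class}). One extremal profile yields both the best coupling and the worst system. The best coupling is linear, has one more constant than the original reset scheme, and stores $k$ past kicks. In dimension $n\ge k+2$, nonlinearity, adaptation and longer memory cannot improve on it.

The limit concerns a class of systems and couplings built from the error samples. A scheme tailored to one flow, or one that evaluates the flow map, may go further. Two questions remain open: whether the threshold is larger for $n<k+2$, and what it is when only one component of the driver is transmitted.

\appendix

\section{The optimal profile}
\label{AppA}

Let $I_1=(0,\tau')$ and $I_2=(\tau',\tau)$. If $\tau'=\tau$, all references to $I_2$ are dropped. Replacing $g$ by $|g|$ leaves $|G|$ and $|\dot G+\lambda G|$ unchanged almost everywhere, so we may take $g\ge0$.

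\subsection{Reduction and existence}

For $K=e^{\lambda s}G$ we have $|\dot G+\lambda G|/|G|=|\dot K|/|K|$. This is the speed of the point $(\ln|K|,K/|K|)$ on the product of a line and a sphere, where the distance is $D$. The shortest path is a logarithmic spiral in the plane of its end points. It is nonnegative if the end points are.

A profile passes through $a=G(0)$, $b=G(\tau')$ and $Sa=G(\tau)$. Its largest speed is therefore at least the maximum in Eq.~(\ref{finite}). Conversely, joining these points by the two spirals, each at constant speed, defines a profile that attains this maximum.

Normalize $|b|=1$. A bound on the maximum keeps $|a|$ and $|Sa|$ bounded above and away from zero, so a minimizer exists by compactness. Moreover $\rho_c>0$, since $\dot g=-\lambda g$ and $g(T)=0$ would force $g=0$.

\subsection{Stationarity}

Let $g$ be the constant-speed profile of a minimizer, and define
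\[
F_i=\frac1{|I_i|}\int_{I_i}\frac{|\dot G+\lambda G|^2}{|G|^2}\,ds .
\]
By the Cauchy--Schwarz inequality, $\max_iF_i\ge\rho_c^2$ for every profile, with equality for $g$. No variation of $g$ can therefore decrease, to first order, all the $F_i$ that equal $\rho_c^2$. Hence there are $c_i\ge0$, not all zero, such that $\sum_i c_iF_i$ is stationary at $g$, and $c_i=0$ if $F_i<\rho_c^2$.

Put $\nu(s)=c_i/(|I_i|\,|G(s)|^2)$ on $I_i$, and extend $\nu$ with period $\tau$. Wherever $\nu>0$ the speed equals $\rho_c$. Stationarity then reads
\begin{equation}
\int_0^T\nu\big[(\dot g+\lambda g)(\dot\varphi+\lambda\varphi)-\rho_c^2\,g\varphi\big]dt=0
\end{equation}
for all Lipschitz $\varphi$ with $\varphi(T)=0$. It follows that $h=-\nu(\dot g+\lambda g)/\rho_c$ has an absolutely continuous representative, with
\[
\dot h=\lambda h+\rho_c\nu g,\qquad h(0)=0 .
\]
In particular $e^{-\lambda t}h$ is nondecreasing.

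Suppose that one of the two multipliers is zero. The point $(k+1)\tau$ adjoins a translate of each $I_i$, so $h$ vanishes there. By monotonicity $h$ vanishes on all of $[0,(k+1)\tau]$, and so does $\nu g$. Each point $j\tau+\tau'$ with $j\le k$ adjoins a subinterval on which $\nu>0$. This gives $b=0$, a contradiction. Thus $\nu$ is bounded between positive constants, and the differential equations (\ref{ham}) hold with $\omega=1/\nu$ and $r=\rho_c$.

Since $h\ge0$, the function $e^{\lambda t}g$ is nonincreasing, so $g(0)>0$. Then $h>0$ for $t>0$, and $e^{\lambda t}g$ decreases strictly to its zero at $T$. Hence $g>0$ on $[0,T)$.

\section{Bounds on $\tau_{2max}$}
\label{AppB}

\subsection{Lower bound}

Let $T<T_0(\lambda,\rho)$. The function $T_0(\lambda,r)$ decreases continuously from $\infty$ to $0$ on $r>\max(0,-\lambda)$. So there is $r>\rho$ with $T_0(\lambda,r)=T$.

For this $r$ and $\omega=1$, Eq.~(\ref{ham}) is solved by $g=\sin[\Omega(T-t)]/\sin\Omega\tau$ with $\Omega^2=r^2-\lambda^2$. The condition $h(0)=0$ is $\Omega\cot\Omega T=\lambda$. This gives the constants (\ref{explicit}). By Sec.~\ref{suff} they synchronize the class in every dimension, so part (ii) implies $\rho<\rho_c$.

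\subsection{Upper bound}

Let $\tau_2=T_0<\infty$. Let $(g_*,h_*)$ solve Eq.~(\ref{ham}) on $[0,T_0]$ instead of $[0,T]$, with $\omega=1$ and $r=\rho$. The product $g_*h_*$ vanishes at both ends and has derivative $\rho(g_*^2-h_*^2)$. Hence $\int h_*^2=\int g_*^2$.

Extend $g_*$ by $g_*(0)e^{-\lambda t}$ for $t<0$ and by zero for $t>T_0$, and define
\[
g(t)^2=\int_{t-\tau}^tg_*^2 .
\]
This $g$ is a profile. The Cauchy--Schwarz inequality gives $(\dot g+\lambda g)^2\le\int_{t-\tau}^t(\dot g_*+\lambda g_*)^2$. Summing over $t=s+j\tau$, we obtain
\[
|\dot G+\lambda G|^2\le\rho^2\int_0^{T_0}h_*^2=\rho^2\int_0^{T_0}g_*^2\le\rho^2|G|^2 .
\]
Thus $\rho_c\le\rho$ at $\tau_2=T_0$, and $\tau_{2max}\le T_0$.

\section{An autonomous chaotic driver}
\label{AppC}

Choose $\rho'$ with $\max(\rho_c,|\lambda|)<\rho'<\rho$. Traverse the spirals of Appendix \ref{AppA} at a smooth speed that is at most $\rho'$ and vanishes near the ends of each $I_i$. Section \ref{nec} applies to the resulting profile, in dimension $k+2$. The matrix $M=J-\lambda I$ from Eq.~(\ref{bad}) is now smooth in $t$, has norm at most $\rho'$, and vanishes near the multiples of $\tau$. On the $m$th interval it is determined by $t-m\tau$, by $m$ modulo $k+2$, and by $\sigma_{m-k-1},\ldots,\sigma_m$.

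The horseshoe diffeomorphism has a compact invariant set on which it is conjugate to the full shift on two symbols \cite{sma}. Suspend it with constant return time, embed the suspension in a Euclidean space, and extend its vector field with compact support. Slow this flow down until the return time is $N\tau$. We take $N$ to be a multiple of $k+2$, so large that the Lipschitz constant is at most $\rho'-|\lambda|$.

Let $\dot\xi=\phi(\xi)$ consist of $N$ uncoupled copies of the slow flow. Then $\|\phi'-\lambda I\|\le\rho'$. The points at which all copies lie on the suspended horseshoe, with equal phases, form a compact invariant set $\Lambda$ of positive entropy. Each return reads a block of $N$ signs, and every sequence of signs occurs.

On $\Lambda$ the matrix $M$ is thus a function of $\xi$. Locally it is a smooth function of the phase alone. A partition of unity extends it to a smooth, compactly supported $M(\xi)$ with $\|M\|\le\rho'$. Define
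\begin{equation}
f(\xi,\eta)=\big(\phi(\xi),\ \lambda\eta+M(\xi)\psi(\eta)\big),\qquad \eta\in\mathbb R^{k+2}.
\end{equation}
Here $\psi$ is smooth and bounded, $\|\psi'\|\le1$, and $\psi(\eta)=\eta$ in some ball around the origin. The diagonal blocks of $f'-\lambda I$ have norm at most $\rho'$. The off-diagonal block has norm at most $\mathrm{Lip}(M)\sup|\psi|$, which is less than $\rho-\rho'$ once $\psi$ is scaled down. Hence $f\in\mathcal F(\lambda,\rho)$.

Put the driver on $\Lambda\times\{0\}$, and give the response an initial error in $\eta$ only. A non-mixing coupling keeps the error in $\xi$ equal to zero. As long as the error in $\eta$ stays in the ball, it obeys Eq.~(\ref{error}) with the matrix (\ref{bad}). Choose the driver orbit whose signs are those selected by Eq.~(\ref{greedy}). However small the initial error, it then either leaves this fixed ball or fails to tend to zero. This proves (iii).

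\end{document}
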